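\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\NN}{\mathcal N}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{A sharp strong approximation of the 2d-directed spanning forest\\ by the Brownian web}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the planar \textit{directed spanning forest} (DSF), each point of a Poisson process is joined to the nearest point above it. Coupier, Saha, Sarkar and Tran proved that the rescaled Euclidean DSF converges in distribution to the Brownian web (BW). We prove a strong approximation of Koml\'os--Major--Tusn\'ady type, valid for every norm. Under one coupling of the forest with the BW, the two paths issued from any given point of a box of size $T$ separate by more than $R$ before time $T$ with probability at most $(\log T)^C/R$. For every $1\le R\le\sqrt T$, this is optimal up to the power of the logarithm. We deduce that the forest, rescaled by $n$ in space and $n^2$ in time, is at expected Hausdorff distance at most $n^{-1/4}(\log n)^C$ from the BW.
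\end{abstract}

\section{Introduction and results}

\subsection{The DSF and its scaling limit}

Let $\NN$ be a homogeneous Poisson point process (PPP) of intensity $\lambda>0$ on $\R^2$, and let $\|\cdot\|$ be \textit{any} norm. For $z=(z(1),z(2))$, the first coordinate is space and the second is time, also called level. The \textit{ancestor} of $z\in\R^2$ is
\[
h(z):=\operatorname{argmin}\{\|y-z\|:\ y\in\NN,\ y(2)>z(2)\}.
\]
Ties are resolved in favour of the smallest ordinate, then of the smallest abscissa. Almost surely there are none at a given point or at Poisson points. The DSF is the graph with edges $(z,h(z))$, $z\in\NN$. For every $z\in\R^2$, the polygonal line through $z,h(z),h(h(z)),\dots$ is the graph of a function $\pi^z$ on $[z(2),\infty)$.

Baccelli and Bordenave \cite{BB07} introduced the Euclidean DSF and conjectured that its scaling limit is the BW. Coupier and Tran \cite{CT13} showed that it is a tree, and the conjecture is the main theorem of Coupier, Saha, Sarkar and Tran \cite{CSST}. Pal and Saha \cite{PS25} then studied the $\ell^\infty$ norm, and Garcia-Sanchez \cite{GS25} obtained the convergence for all $\ell^p$ norms, $1\le p\le\infty$. These convergence results identify subsequential limits and give no rate.

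Rates are known for other coalescing systems, which have independent increments in time. Dorogovtsev and Fomichov \cite{DF16} treat Harris flows. Khanin and Li \cite{KL24} obtain a power law, at a fixed time, for compositions of i.i.d.\ monotone maps. The closest work is that of Zong \cite{Z26} on disturbance flows. It gives a power law of any exponent below $1/32$ at a fixed time. It also couples finitely many Hastings--Levitov fingers with coalescing Brownian motions so that an error $n^{-a}$ has probability $O(n^{-b})$, for $a+b<1/2$. We are not aware of an earlier coupling of a whole discrete web with the BW that has a sharp error, or of an earlier rate in the Hausdorff metric on sets of paths.

\subsection{The Brownian web}

We use the framework of \cite{FINR04,SSS17}. Let $\Pi$ be the space of continuous paths $\pi$ in the compactified plane, each with a starting time $\sigma_\pi$, with the metric
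\[
d_\Pi(\pi_1,\pi_2):=|\tanh\sigma_{\pi_1}-\tanh\sigma_{\pi_2}|\vee\sup_{t\ge\sigma_{\pi_1}\wedge\sigma_{\pi_2}}\frac{|\tanh\pi_1(t\vee\sigma_{\pi_1})-\tanh\pi_2(t\vee\sigma_{\pi_2})|}{1+|t|}.
\]
Let $(\HH,d_\HH)$ be the space of compact subsets of $\Pi$ with the Hausdorff metric. The BW is a random element $\WW$ of $\HH$ whose law is invariant under diffusive scaling. We need the following standard facts, for which we refer to \cite{SSS17}.
\begin{itemize}
\item[(W1)] A deterministic point $z$ is a.s.\ the starting point of a unique path $W^z\in\WW$. Finitely many such paths are coalescing standard Brownian motions.
\item[(W2)] Paths of $\WW$ do not cross. Some path starts from every point, and the part of a path after any time is again a path of $\WW$.
\item[(W3)] For fixed $m$, the positions at time $m+1$ of the paths born no later than $m$ form a stationary point process of intensity $1/\sqrt\pi$. It is independent of the paths born at time $m+1$ or later.
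\end{itemize}

\subsection{Our approximation theorems and the key ideas of the proof}

In Section \ref{sec:renewal} we show that a DSF path has a speed $v\in\R$ and a diffusivity $\sigma^2>0$, which depend only on $\lambda$ and the norm. If the norm is symmetric about the vertical axis, then $v=0$. We normalize the forest by the map $\Phi(x,t):=((x-vt)/\sigma,t)$, and write $X^z$ for the normalized path issued from $z$:
\[
X^{z}_t:=\big(\pi^{\Phi^{-1}(z)}(t)-vt\big)/\sigma .
\]
Given a coupling of $\NN$ and $\WW$, set
\[
e_T(z):=\sup_{z(2)\le t\le T}|X^z_t-W^z_t|.
\]

\begin{theorem}\label{th:main}
For every norm and every $\lambda>0$ there is a constant $C$ with the following property. For each large integer $T$ there is a coupling of $\NN$ and $\WW$ such that, for all $z\in[-T,T]^2$ and all $R>0$,
\[
\P\big(e_T(z)>R\big)\le\frac{(\log T)^C}{R}\qquad\text{and}\qquad \E\, e_T(z)\le(\log T)^C .
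\]
\end{theorem}

The coupling depends neither on $z$ nor on $R$. For a single path one can achieve exponential tails, so the tail $1/R$ may look wasteful. The next result shows that it is forced as soon as two paths are involved.

\begin{theorem}\label{th:lower}
For each large integer $T$ there are two points $z,z'\in[0,1]^2$ such that, for every coupling of $\NN$ and $\WW$ and every $R\in[1,\sqrt T]$,
\[
\max\big\{\P(e_T(z)>R),\,\P(e_T(z')>R)\big\}\ge\frac{1}{R\,(\log T)^6}.
\]
\end{theorem}

Now rescale space by $1/n$ and time by $1/n^2$. Consider the joint law of $k\ge2$ paths started in $[-1,1]^2$ and run until time $1$, with the uniform metric, and take the worst starting points. By Theorems \ref{th:main} and \ref{th:lower}, its distance from coalescing Brownian motions is of order $n^{-1}$ in the Wasserstein metric $W_1$ and of order $n^{-1/2}$ in the Prokhorov metric, up to logarithmic factors. An error $n^{-a}$, with $0\le a\le1$, can be given probability $O(n^{-b})$ if $a+b<1$, and cannot if $a+b>1$.

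We turn to the whole forest. Let $\XX_n$ be the set of rescaled paths $t\mapsto X^z_{n^2t}/n$, $z\in\Phi(\NN)$. Its closure $\overline\XX_n$ belongs to $\HH$, since a bounded set a.s.\ meets only finitely many edges.

\begin{theorem}\label{th:BW}
For every norm and every $\lambda>0$ there is a constant $C$ with the following property. For each large $n$ there is a coupling of $\overline\XX_n$ and $\WW$ such that, for all $u>0$,
\[
\P\big(d_\HH(\overline\XX_n,\WW)>u\big)\le\frac{(\log n)^C}{n\,u^4}\qquad\text{and}\qquad \E\, d_\HH(\overline\XX_n,\WW)\le\frac{(\log n)^C}{n^{1/4}} .
\]
\end{theorem}

In particular $\overline\XX_n$ converges in distribution to $\WW$. For the Euclidean norm this is the main theorem of \cite{CSST}, and for $\ell^p$ norms it is the convergence theorem of \cite{GS25}. Neither is used below. We do not know whether the exponent $1/4$ is optimal: Theorem \ref{th:lower} does not decide this, because $d_\HH$ allows starting points to move. We have not optimized the logarithms, and we do not treat the dual forest, which is also studied in \cite{CSST}.

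The proof rests on three ideas. The first is a renewal structure with exponential tails. History sets, good steps and renewal at an empty semi-ball come from \cite{CSST}. There and in \cite{GS25}, the history is controlled through the shape of the balls. We use a packing argument instead, which works for any norm. A theorem of Bashtova and Shashkin \cite{BS22} then approximates one path with a logarithmic error.

The second is that, by monotonicity and stationarity, the distance between two paths stays uniformly close to a martingale. Hence no joint renewal structure for several paths is needed.

The third is the coupling itself. Following a path independently until it approaches an earlier one, and then applying a maximal inequality to the gap, is the scheme of \cite{Z26}; see also \cite{KL24}. The obstacle to a sharp bound is that couplings of the type of \cite{KMT} anticipate the future, so the two models disagree about when and where a path approaches another. We restart the coupling on time intervals adapted to the distance from the earlier paths, as in the walk on spheres \cite{M56}. Both models then stop at the same time. We also reveal paths from coarse scales to fine ones, so that the error at a given point involves only a polylogarithmic number of pairs of paths.

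\subsection{Organization of the paper}

Section \ref{sec:one} deals with one path and Section \ref{sec:two} with the distance between two paths. Theorems \ref{th:main}, \ref{th:lower} and \ref{th:BW} are proved in Sections \ref{sec:coupling}, \ref{sec:lower} and \ref{sec:BW} respectively.

The constants $c,C>0$ depend only on $\lambda$ and the norm, and may change from line to line. The integer $T$ is always large, and
\[
\ell:=\lceil(\log T)^2\rceil .
\]
A quantity is \textit{negligible} if it is $O(T^{-D})$ for every $D$, uniformly in the other parameters. An event holds \textit{with overwhelming probability} (w.o.p.) if its complement has negligible probability. This is preserved by intersecting polynomially many events. We write $\FF_m$ for the $\sigma$-field generated by the points of $\NN$ at levels at most $m$.

\section{The exploration of one path}\label{sec:one}

\subsection{Construction}

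\begin{lemma}\label{lem:flow}
If $y$ lies on the segment $[z,h(z))$, then $h(y)=h(z)$. Consequently two paths that meet coincide afterwards, and paths keep their order.
\end{lemma}

\begin{proof}
Let $q\in\NN$ lie above $y$, with $\|q-y\|\le\|h(z)-y\|$. Then $q$ lies above $z$, and $\|q-z\|\le\|q-y\|+\|y-z\|\le\|h(z)-z\|$. So equality holds throughout, and $h(z)$ wins the tie at $y$ as it did at $z$.
\end{proof}

Let $B^+(z,r):=\{y:\|y-z\|\le r,\ y(2)>z(2)\}$ and let $b$ be the area of $B^+(0,1)$. Fix $\kappa$ such that $|y(1)|+|y(2)|\le\kappa\|y\|$ for all $y$. Start from $g_0=0$ and set
\[
g_{k+1}:=h(g_k),\qquad L_k:=\|g_{k+1}-g_k\|,\qquad D_k:=B^+(g_k,L_k),\qquad U_n:=\bigcup_{k<n}D_k .
\]
The \textit{history set} is $H_n:=U_n\cap\{y:y(2)>g_n(2)\}$. Let $\mathcal E_n:=\sigma(g_0,\dots,g_n)$. By the strong Markov property of the PPP, given $\mathcal E_n$ the points outside $U_n$ form a PPP of intensity $\lambda$ there, while $H_n$ contains no point (compare \cite[Section 2]{CSST}).

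\subsection{Good steps}

\begin{proposition}\label{prop:good}
There is $K>0$ such that, for all $N\ge1$, the following hold with probability at least $1-Ce^{-cN}$:
\begin{itemize}
\item[(i)] $\sum_{k<N}L_k\le CN$ and $g_N(2)\ge cN$;
\item[(ii)] at least $N/2$ indices $n\in\{1,\dots,N\}$ satisfy $H_n\subset B^+(g_n,K)$.
\end{itemize}
\end{proposition}

An index $n\ge0$ with $H_n\subset B^+(g_n,K)$ is called a \textit{good step}. The proof uses the following packing lemma.

\begin{lemma}\label{lem:pack}
The area $|U_N|$ is a sum of $N$ independent exponential variables of parameter $\lambda$. For every $\rho>0$,
\[
\#\{k<N:L_k>\rho\}\le\frac{4|U_N|}{b\rho^2},\qquad \sum_{k<N}L_k\ind_{\{L_k>\rho\}}\le\frac{8|U_N|}{b\rho}.
\]
\end{lemma}

\begin{proof}
Given $\mathcal E_n$, the area $|D_n\setminus U_n|$ is the amount of unexplored area swept before the first Poisson point is found. It is therefore exponential of parameter $\lambda$. If $k<k'$, then $g_{k'}$ is a Poisson point above $g_k$, so $\|g_{k'}-g_k\|\ge L_k$. Hence the semi-balls $B^+(g_k,\rho/2)$ with $L_k>\rho$ are disjoint subsets of $U_N$. This is the first inequality. The second follows by integrating it over $[\rho,\infty)$.
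\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:good}]
Up to an exponentially small probability, $|U_N|\le2N/\lambda$. Lemma \ref{lem:pack} then gives the first bound in (i), and a constant $K_1$ such that at most $N/32$ indices $k<N$ have $L_k>K_1$.

Put $\alpha_k:=g_{k+1}(2)-g_k(2)$ and $\eta:=1/(128\lambda\kappa K_1)$. The event $\{L_k\le K_1,\ \alpha_k\le\eta\}$ requires a Poisson point in $g_k+[-\kappa K_1,\kappa K_1]\times(0,\eta]$. Given $\mathcal E_k$, it has probability at most $1/64$. So, up to an exponentially small probability, it occurs at most $N/32$ times. Then $\#\{k<N:\alpha_k\le\eta\}\le N/16$, which completes (i).

By Lemma \ref{lem:pack} we can next choose a constant $K_2$ so large that
\[
w_k:=\ind_{\{\alpha_k\le\eta\}}+\frac\kappa\eta L_k\ind_{\{L_k>K_2\}}\qquad\text{satisfies}\qquad\sum_{k<N}w_k\le\frac N8 .
\]
Call $n\in\{1,\dots,N\}$ \textit{heavy} if $w_{n-j}+\dots+w_{n-1}>j/2$ for some $j\le n$. We count heavy indices as in the rising sun lemma. Take the largest heavy $n$ and a corresponding $j$, remove the indices $n-j+1,\dots,n$, and repeat. This shows that there are at most $2\sum_{k<N}w_k\le N/4$ heavy indices.

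Suppose that $n$ is not heavy. For every $j\le n$,
\[
g_n(2)-g_{n-j}(2)\ge\frac{\eta j}2,\qquad \max_{n-j\le k<n}L_k\le\max\Big\{K_2,\frac{\eta j}{2\kappa}\Big\}.
\]
If $D_{n-j}$ reaches above the level of $g_n$, then $\kappa L_{n-j}>\eta j/2$. This forces $L_{n-j}\le K_2$, and so $j<J:=2\kappa K_2/\eta$. The last $j$ steps then all have length at most $K_2$, and $D_{n-j}$ lies within distance $(J+1)K_2$ of $g_n$. Thus $n$ is a good step for $K:=(J+1)K_2$.
\end{proof}

By (i) and the Borel--Cantelli lemma, the path from a given point reaches all levels. By Mecke's formula the same holds for all Poisson points, and hence for all starting points.

\subsection{Renewal steps}\label{sec:renewal}

A good step $n$ is a \textit{renewal step} if $L_n>K$. The vertex $g_n$ is then a \textit{renewal vertex}. Let $\P^*:=\P(\,\cdot\mid L_0>K)$.

Given $\mathcal E_n$, a good step $n$ is a renewal step with probability at least $e^{-\lambda bK^2}$. Given moreover that it is one, the points above $g_n$ form a PPP on the complement of $B^+(g_n,K)$, whatever the past. Also $H_n\subset D_n$, so later history sets do not involve the steps before $n$. Hence the path seen from a renewal vertex has law $\P^*$ and is independent of its past. The cycles between consecutive renewal steps are therefore i.i.d.

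Let $\nu$ be the first renewal step after $0$. By Proposition \ref{prop:good}(ii), $\nu$ has an exponential tail. By (i), so does the length $\sum_{k<\nu}L_k$. This holds under $\P$, and thus also under $\P^*$. We can now apply the following result, which extends \cite{KMT} and \cite{MR15}.

\begin{theorem}[Theorem 1 of \cite{BS22}]\label{th:BS}
Let $(S_t)_{t\ge0}$ be a continuous real process with $S_0=0$. Let $0=\theta_0<\theta_1<\cdots$ be random times such that the cycles $\big(\theta_j-\theta_{j-1},(S_{\theta_{j-1}+t}-S_{\theta_{j-1}})_{t\le\theta_j-\theta_{j-1}}\big)$ are i.i.d. Assume that $\theta_1$ and $\sup_{t\le\theta_1}|S_t|$ have a finite exponential moment. Put $v=\E S_{\theta_1}/\E\theta_1$ and $\sigma^2=\operatorname{Var}(S_{\theta_1}-v\theta_1)/\E\theta_1$. Then $S$ can be coupled with a standard Brownian motion $\beta$ so that, for constants $c,C$ depending on the law of $S$,
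\[
\P\Big(\sup_{u\le t}|S_u-vu-\sigma\beta_u|\ge C\log t+x\Big)\le Ce^{-cx},\qquad t\ge1,\ x>0.
\]
\end{theorem}

Applied to $\pi^0$ under $\P^*$, this defines $v$ and $\sigma$. We have $\sigma>0$, because a.s.\ no Poisson point lies on the line $x=vt$, so that $g_\nu(1)\ne vg_\nu(2)$.

The map $\Phi$ sends the forest to the DSF of the PPP $\Phi(\NN)$ for the norm $\|\Phi^{-1}(\cdot)\|$. \textit{From now on we therefore assume that $v=0$ and $\sigma=1$}, so that $X^z=\pi^z$. Proposition \ref{prop:good}(i) gives the crude bound
\begin{equation}\label{eq:crude}
\E\sup_{0\le u\le5T}|X^z_{z(2)+u}-z(1)|^2\le CT^2 .
\end{equation}

\subsection{Restarting the approximation at a given level}

A path $f$ born at time $s$ is \textit{regular} if
\[
|f(t)-f(t')|\le\ell\big(1+\sqrt{|t-t'|}\big)\qquad\text{for all }t,t'\in[s,s+5T].
\]
For a DSF path we require two more properties: each semi-ball $D_k$ with $g_k(2)\le s+5T$ has Euclidean diameter at most $\ell$, and each open subinterval of $[s,s+5T]$ of length $\ell$ contains the level of a renewal vertex.

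A Brownian motion is regular w.o.p. So is each $X^z$. Indeed, w.o.p.\ it reaches level $s+5T$ within $CT$ steps, and its initial portion and first $CT$ cycles all have length at most $c\ell$, for any fixed small $c$. The modulus of continuity then follows from Theorem \ref{th:BS} with $x=c\ell$.

The position $X^z_m$ is not $\FF_m$-measurable, so we introduce a substitute. For an integer $m\ge z(2)$, let $k$ be the first index such that $D_k$ reaches above level $m$. The vertices $g_0,\dots,g_k$ are said to be \textit{known at level $m$}. They are $\FF_m$-measurable, and we set $A^z_m:=g_k(1)$. If $X^z$ is regular and $m\le z(2)+5T$, then $m-\ell\le g_k(2)\le m$, whence
\begin{equation}\label{eq:known}
|A^z_m-X^z_m|\le\ell(1+\sqrt\ell).
\end{equation}

\begin{lemma}\label{lem:restart}
Let $m\in[z(2),z(2)+2T]$ be an integer. On an extended probability space there is a standard Brownian motion $\beta$, independent of $\FF_m$, such that w.o.p.
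\[
|A^z_{m+u}-A^z_m-\beta_u|\le\ell^2\qquad\text{for all integers }0\le u\le2T .
\]
\end{lemma}

\begin{proof}
Let $\theta$ be the level of the first renewal vertex strictly above level $m$. Conditioning on $\FF_m$ does not change the law of the unexplored points above a vertex that is higher than $m$. So $S_u:=X^z_{\theta+u}-X^z_\theta$ has the law of the path under $\P^*$ and is independent of $\FF_m$. Sample $\beta$ from its conditional law given $S$ in Theorem \ref{th:BS}. Then $\beta$ is independent of $\FF_m$, and w.o.p.\ $|S_u-\beta_u|\le\ell$ for $u\le2T$. If $X^z$ is regular, then $\theta\le m+\ell$, and \eqref{eq:known} gives $|A^z_{m+u}-A^z_m-S_u|\le4\ell(1+\sqrt\ell)$.
\end{proof}

\section{The distance between two paths}\label{sec:two}

Fix $z,z'\in[-T^2,T^2]\times[-T,T]$. Put $t_0:=\max\{z(2),z'(2)\}$ and $G_t:=|X^z_t-X^{z'}_t|$ for $t\in[t_0,T]$. For $a>0$, let
\[
\Delta^X_a(z,z'):=\sup\Big\{G_t:\ t\in[t_0,T],\ \min_{t_0\le s\le t}G_s\le a\Big\},\qquad\sup\emptyset:=0 .
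\]
This is the largest distance reached after the paths have come within $a$ of each other. Define $\Delta^W_a$ in the same way for the BW. The Brownian distance is a nonnegative martingale, so $\P(\Delta_a^W(z,z')>R)\le a/R$. The DSF satisfies a similar bound.

\begin{proposition}\label{prop:max}
For $a\ge\ell^2$ and $R>0$, we have $\P(\Delta^X_a(z,z')>R)\le Ca/R$ up to a negligible term.
\end{proposition}

This follows from a comparison with the nonnegative martingale $M_m:=\E[G_T\mid\FF_m]$.

\begin{lemma}\label{lem:mart}
W.o.p., $|M_{\lceil t\rceil}-G_t|\le5\ell^2$ for all $t\in[t_0,T]$.
\end{lemma}

\begin{proof}
Fix an integer $m\in[t_0,T]$, and let $A\le A'$ be the numbers $A^z_m,A^{z'}_m$ in increasing order. Set
\[
\underline G:=X_T^{(A'-\ell^2,m)}-X_T^{(A+\ell^2,m)},\qquad \overline G:=X_T^{(A'+\ell^2,m)}-X_T^{(A-\ell^2,m)} .
\]
Paths born at level $m$ use only points above that level, and their displacements all have the same mean. Hence the conditional expectations of $\underline G$ and $\overline G$ given $\FF_m$ are $A'-A-2\ell^2$ and $A'-A+2\ell^2$.

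On the event $\mathcal R$ that $X^z$ and $X^{z'}$ are regular, \eqref{eq:known} and Lemma \ref{lem:flow} give $\underline G\le G_T\le\overline G$. Therefore
\[
|M_m-(A'-A)|\le2\ell^2+\E\big[(G_T+|\underline G|+|\overline G|)\ind_{\mathcal R^c}\mid\FF_m\big].
\]
By \eqref{eq:crude} and the Cauchy--Schwarz inequality, the last term has negligible expectation. So it is at most $1$ w.o.p. Finally, on $\mathcal R$ we have $|A'-A-G_t|\le2\ell^2$ whenever $\lceil t\rceil=m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:max}]
We may assume that $R\ge10a$. Let $\theta$ be the first integer $m\ge t_0$ with $M_m\le6a$. On the event of Lemma \ref{lem:mart}, the inequality $\Delta_a^X(z,z')>R$ implies $\max_{\theta\le m\le T}M_m\ge R/2$. By Doob's inequality, this has probability at most $12a/R$.
\end{proof}

\section{The coupling}\label{sec:coupling}

We first cut a finite family of well separated pieces out of $\WW$. We then build a PPP whose paths follow these pieces. In this section, distances between subsets of the plane refer to the parabolic metric
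\[
\varrho(z,z'):=\max\big\{|z(1)-z'(1)|,\ |z(2)-z'(2)|^{1/2}\big\}.
\]

\subsection{Pieces of the Brownian web}

Let $\LL_r:=r\Z\times r^2\Z$, and let $\delta$ be the power of $2$ in $[\ell^{20},2\ell^{20})$. The \textit{scales} are $r=\delta,2\delta,4\delta,\dots,r_*$, where $r_*$ is the first of them with $r_*^2\ge T$. A \textit{seed} of scale $r$ is a point $(x,s)\in\LL_r$ with $|s|\le T$ and $|x|\le T+\ell^2r$. Its \textit{colour} is the class of $(x/r,s/r^2)$ modulo $\ell^5$.

List the seeds $z_1,z_2,\dots$ by decreasing scale, and colour by colour within each scale. A point that is a seed at several scales is listed several times. Write $r_i$ for the scale of $z_i$ and $s_i:=z_i(2)$. Say that $j$ is a \textit{neighbour} of $i$ if $j<i$ and $\varrho(z_i,z_j)\le\ell^2r_j$. There are $O(\log T)$ scales, so each seed has at most $\ell^7$ neighbours. A neighbour of the same scale has a different colour.

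Set $\Gamma_0:=\R\times\{T\}$. Given the closed set $\Gamma_{i-1}$, we treat the $i$-th seed as follows.
\begin{itemize}
\item[(i)] Let $V^i$ follow $W^{z_i}$ until its graph meets $\Gamma_{i-1}$, and continue as an independent Brownian motion afterwards.
\item[(ii)] Put $m_0:=s_i$. Given $m_k$, let $d_k$ be the distance from $(V^i_{m_k},m_k)$ to $\Gamma_{i-1}$. If $d_k\le\delta$, stop and set $\tau_i:=m_k$. Otherwise set
\[
m_{k+1}:=m_k+\big\lfloor(d_k/(20\ell))^2\big\rfloor ,
\]
and call $[m_k,m_{k+1}]$ a \textit{stretch}.
\item[(iii)] Let $P_i$, the $i$-th \textit{piece}, be the graph of $W^{z_i}$ on $[s_i,\tau_i]$. Let $\Gamma_i$ be the union of $\Gamma_{i-1}$, of $P_i$ and of the graph of $V^i$ on $[s_i,\tau_i]$.
\end{itemize}
Since $d_k^2\le T-m_k$, step (ii) ends at an integer time $\tau_i\le T$. Let $\GG_i$ be the $\sigma$-field generated by the paths $V^j$ and $W^{z_j}$ on $[s_j,\tau_j]$, for $j\le i$.

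\begin{lemma}\label{lem:BM}
Given $\GG_{i-1}$, the path $V^i$ is a Brownian motion started from $z_i$.
\end{lemma}

\begin{proof}
Fix integers $t_j\ge s_j$ for $j<i$, and put $t_i:=\infty$. Call $j$ active during $[s_j,t_j)$. Build paths from $z_1,\dots,z_i$ forward in time, using independent Brownian motions $\beta^1,\dots,\beta^i$. Each cluster of coalesced paths moves with the increments of $\beta^j$, where $j$ is its smallest active member, or its smallest member if none is active. Distinct clusters use distinct motions, and the choice changes at finitely many stopping times. So we obtain coalescing Brownian motions.

In this construction the portions on $[s_j,t_j]$, $j<i$, depend only on $\beta^1,\dots,\beta^{i-1}$. The last path follows $\beta^i$ until it meets one of them. Thus, given these portions, $W^{z_i}$ is a Brownian motion until it hits them.

The event $\{\tau_j=t_j\text{ for all }j<i\}$, and on it the variables generating $\GG_{i-1}$, are functions of these portions and of randomness independent of $\WW$. On this event the portions are contained in $\Gamma_{i-1}$. Summing over the $t_j$ proves the lemma.
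\end{proof}

\begin{proposition}\label{prop:pieces}
W.o.p., the following hold for all $i$.
\begin{itemize}
\item[(i)] $V^i=W^{z_i}$ on $[s_i,\tau_i]$. If $\tau_i>s_i$, then $\varrho(P_i,\Gamma_{i-1})>0.9\,\delta$.
\item[(ii)] $\tau_i\le s_i+\ell r_i^2$.
\item[(iii)] If $j<i$ and $\varrho(P_i,P_j)\le8r_i$, then $j$ is a neighbour of $i$.
\item[(iv)] There are at most $\ell^{13}$ stretches in $[s_i,\tau_i]$.
\end{itemize}
\end{proposition}

\begin{proof}
W.o.p., all the paths $V^i$ and $W^{z_i}$ are regular. Write $r:=r_i$.

(i) During the $k$-th stretch, the graph of a regular $V^i$ stays within distance $d_k/10$ of the point $(V^i_{m_k},m_k)$. So it stays at distance at least $0.9\,d_k>0.9\,\delta$ from $\Gamma_{i-1}$.

(ii) We may assume that $s_i+\ell r^2<T$, and so $r<r_*$. Let $\Gamma^+$ be the closed $0.8\,\delta$-neighbourhood of $\Gamma_{i-1}$. Two closed $\varrho$-balls of radius $0.8\,\delta$ intersect whenever their centres are within $\delta$. By induction on $i$, the set $\Gamma^+$ is therefore path connected. It contains the line $\Gamma_0$ and all the seeds of scale $2r$.

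Consider a window $[t,t+8r^2]\subset[s_i,s_i+\ell r^2]$ with $t\in4r^2\Z$, and a position $x$ with $|x|\le T+\ell^2r+2\ell^{3/2}r$. There is a seed $(x',t+4r^2)$ of scale $2r$ with $|x'-x|\le r$. Let $\beta,\beta'$ be independent Brownian motions started from $(x,t)$. By scaling, with probability at least $c$,
\[
\beta_{t+4r^2}<x'<\beta'_{t+4r^2}\qquad\text{and}\qquad\beta_{t+8r^2}>\beta'_{t+8r^2}.
\]
Their graphs then separate this seed from $\Gamma_0$, so one of them meets $\Gamma^+$. Hence a single Brownian motion from $(x,t)$ meets $\Gamma^+$ during the window with probability at least $c/2$.

There are at least $\ell/10$ consecutive such windows. By Lemma \ref{lem:BM}, the probability that $V^i$ is regular and avoids $\Gamma^+$ in all of them is at most $(1-c/2)^{\ell/10}$. By the proof of (i), a regular $V^i$ does avoid $\Gamma^+$ in all of them if $\tau_i>s_i+\ell r^2$.

(iii) By (ii) and regularity, each piece $P_j$ lies within distance $2\ell^{3/2}r_j$ of $z_j$. Since $r_i\le r_j$, we get $\varrho(z_i,z_j)\le(4\ell^{3/2}+8)r_j\le\ell^2r_j$.

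(iv) Assume that $\tau_i>s_i$. Every point of $P_i$ is within $2r$ of $\Gamma_0$ or of a seed of scale $2r$. So $\delta<d_k\le2r$ for every stretch.

Two coalescing Brownian motions at distance at most $\rho$ merge within time $\rho^2$ with probability at least $c$. Hence w.o.p., for all $i,j$ and all powers of two $d\le T$,
\begin{equation}\label{eq:occ}
\operatorname{Leb}\{t:\ 0<|W^{z_i}_t-W^{z_j}_t|\le3\ell d\}\le\ell\,(3\ell d)^2 .
\end{equation}
Let $d\in[\delta,8r]$ be a power of two, and suppose that the point of $P_i$ at time $t$ is within $d$ of $\Gamma_{i-1}$. Then either $t\ge T-d^2$, or this point is within $d$ of $P_j$ for some neighbour $j$. In the second case there are two possibilities. If $t\notin[s_j,\tau_j]$, then $t$ is within $d^2$ of this interval. If $t\in[s_j,\tau_j]$, then $t$ belongs to the set in \eqref{eq:occ}, by regularity and because $P_i\cap P_j=\emptyset$. So these times $t$ have total measure at most $C\ell^{10}d^2$.

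A stretch with $d_k\in(d/4,d/2]$ consists of such times and lasts at least $cd^2/\ell^2$. There are thus at most $C\ell^{12}$ of them. It remains to sum over the $O(\log T)$ values of $d$.
\end{proof}

\subsection{Building the Poisson process}

\begin{proposition}\label{prop:follow}
There is a coupling of $\NN$ with the above construction such that, w.o.p., $|X^{z_i}_t-W^{z_i}_t|\le\delta$ for all $i$ and all $t\in[s_i,\tau_i]$.
\end{proposition}

\begin{proof}
\textbf{Step 1: one PPP for each seed.} We construct PPPs $\NN^1,\NN^2,\dots$ in turn. Write $Y^i$ for the DSF path from $z_i$ in $\NN^i$, and $A^i_m$ for its known position at level $m$. Below level $s_i$ and above level $\tau_i$, the process $\NN^i$ is sampled independently. In between, it is sampled one stretch at a time.

Let $[m,m']$ be a stretch. Lemma \ref{lem:restart}, applied to $z_i$ and $m$, provides a joint law for a PPP and a Brownian motion $\beta$. Condition this law on the points below level $m$ being those of $\NN^i$ already sampled, and on
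\[
\beta_u=V^i_{m+u}-V^i_m,\qquad0\le u\le m'-m .
\]
Sample the points of $\NN^i$ in the strip $\R\times(m,m']$ from this conditional law, using fresh randomness.

The \textit{past} of the stretch consists of $\GG_{i-1}$, the processes $\NN^j$ with $j<i$, and $V^i$ and $\NN^i$ up to level $m$. Given the past, $m'$ is known, and the increments of $V^i$ after $m$ are Brownian by Lemma \ref{lem:BM}. In Lemma \ref{lem:restart}, $\beta$ is independent of $\FF_m$. So, given the past, the new strip and the increments of $V^i$ on $[m,m']$ have the same joint law as in Lemma \ref{lem:restart} given $\FF_m$. In particular the strip is Poisson given the past, and $\NN^i$ is a PPP.

The inequality of Lemma \ref{lem:restart} for $u\le m'-m$ involves only the points below level $m'$. Its conditional probability of failure is bounded by a function of the points of $\NN^i$ below level $m$, and for each fixed $m$ this function has negligible mean. Summing over $i$ and $m$, we see that w.o.p.\ the inequality holds on every stretch. With Proposition \ref{prop:pieces}, this gives w.o.p.
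\begin{equation}\label{eq:track}
|A^i_m-W^{z_i}_m|\le\ell^{15}\qquad\text{for all $i$ and all integers }m\in[s_i,\tau_i].
\end{equation}

\textbf{Step 2: gluing.} Define
\[
E_i:=\bigcup_{s_i\le m<\tau_i}[A^i_m-\ell^2,A^i_m+\ell^2]\times(m,m+1],\qquad E_i':=E_i\setminus\bigcup_{j<i}E_j .
\]
Let $\NN$ coincide with $\NN^i$ on $E'_i$ for each $i$, and with an independent PPP on the rest of the plane. We check that $\NN$ is a PPP. For a continuous $f\ge0$ with compact support, put
\[
Z(E):=\exp\Big(-\sum_{p\in\NN\cap E}f(p)+\lambda\int_E(1-e^{-f})\Big).
\]
Then $Z(\R^2)$ is a finite product, with one factor for each row $E_i'\cap(\R\times(m,m+1])$ and one for the rest of the plane. Order the rows by $i$ and then by $m$. A row is determined by the past of its stretch and by the points of $\NN^i$ below level $m$. Given these, $\NN^i$ is Poisson on the row. So each factor has conditional mean $1$ given the preceding ones, and $\E Z(\R^2)=1$. This identifies the Laplace functional of $\NN$.

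\textbf{Step 3: the paths agree.} Work on the event where \eqref{eq:track} and Proposition \ref{prop:pieces} hold, and all the paths $Y^i$, $X^{z_i}$, $W^{z_i}$ are regular. The set $E_i$ is empty if $\tau_i=s_i$, and in any case lies within $2\ell^{15}$ of $P_i$. By Proposition \ref{prop:pieces}(i) the sets $E_i$ are disjoint, so $\NN=\NN^i$ on $E_i$.

By regularity and \eqref{eq:known}, every semi-ball of $Y^i$ centred at a level at most $\tau_i-\ell$ is contained in $E_i$. Inductively, the corresponding steps are the same in $\NN$ and in $\NN^i$. Hence $X^{z_i}=Y^i$ up to time $\tau_i-\ell$. The proposition now follows from \eqref{eq:known} and \eqref{eq:track}, with regularity covering non-integer times and the last $\ell$ units of time.
\end{proof}

\subsection{Synthesis}

\begin{proof}[Proof of Theorem \ref{th:main}]
We use the coupling of Proposition \ref{prop:follow}. Fix $z\in[-T,T]^2$ and put $a:=10\ell\delta$. Work on the event where Propositions \ref{prop:pieces} and \ref{prop:follow} hold, and the DSF and Brownian paths from $z$ and from all the seeds are regular.

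Let $y$ be $z$ or a seed. Suppose that $|X^y-W^y|\le\delta$ up to a time $\tau\le T$, and that $(W^y_\tau,\tau)$ is within $\delta$ of the point of $P_j$ at time $t'$. Put $t^*:=\max\{\tau,t'\}$, which is within $\delta^2$ of both $\tau$ and $t'$. By regularity, $|X^y-W^y|\le a$ up to time $t^*$. Moreover both $|X^y-X^{z_j}|$ and $|W^y-W^{z_j}|$ are at most $a$ at time $t^*$. Therefore
\begin{equation}\label{eq:link}
e_T(y)\le\max\big\{a,\ e_T(z_j)+\Delta^X_a(y,z_j)+\Delta^W_a(y,z_j)\big\}.
\end{equation}
This applies to $y=z$, with $\tau=z(2)$ and with a deterministic seed $z_{j_0}$ of scale $\delta$ within $\delta$ of $z$. For a seed $y=z_i$, take $\tau=\tau_i$. If the end of $P_i$ is within $\delta$ of $\Gamma_0$, then $e_T(z_i)\le a$. Otherwise \eqref{eq:link} applies with a neighbour $j$ of $i$.

Let $\mathcal C$ consist of $z$, of $z_{j_0}$, and of all the seeds reached from $j_0$ by passing repeatedly to a neighbour. This set is deterministic. Along such a sequence, scales do not decrease and each colour is used at most once per scale. So at most $\ell^{10}$ moves end at a given scale $r$, and each has length at most $\ell^2r$. The seeds of scale $r$ in $\mathcal C$ thus lie within $2\ell^{12}r$ of $z_{j_0}$. It follows that $\#\mathcal C\le\ell^{37}$.

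Iterating \eqref{eq:link} gives, w.o.p.,
\[
e_T(z)\le a+\sum_{y,y'\in\mathcal C}\big(\Delta^X_a(y,y')+\Delta^W_a(y,y')\big).
\]
Each term involves only one of the two models and two deterministic points. Proposition \ref{prop:max} and a union bound yield $\P(e_T(z)>R)\le\ell^C/R$ up to a negligible term. That term is absorbed when $R\le T^2$. For $R>T^2$, \eqref{eq:crude} gives $\P(e_T(z)>R)\le CT^2/R^2$. This proves the tail bound, and integrating the two estimates bounds $\E\,e_T(z)$.
\end{proof}

\section{Optimality of the error}\label{sec:lower}

Take two starting points, one just above the other. At the later starting time, the Brownian paths are at a distance of the order of the square root of the time lag. The DSF paths, on the other hand, very likely head for the same ancestor.

\begin{proof}[Proof of Theorem \ref{th:lower}]
Let $\eta:=\ell^{-5}$, $z:=(0,0)$ and $z':=(0,\eta)$. Fix $R\in[1,\sqrt T]$. At time $\eta$, the distance between $W^z$ and $W^{z'}$ lies in $[\sqrt\eta,2\sqrt\eta]$ with probability at least $c$. By the reflection principle, it then exceeds $3R$ at time $\eta+R^2/2$ with probability at least $c\sqrt\eta/R$. So
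\begin{equation}\label{eq:lowW}
\P\Big(\sup_{\eta\le t\le T}|W^z_t-W^{z'}_t|>3R\Big)\ge\frac{c\,\ell^{-5/2}}R .
\end{equation}

Let $\mathcal A$ be the event that $h(z)(2)\le\eta(1+|h(z)(1)|)$ or $h(z)\ne h(z')$. The point $h(z)$ has density $\lambda e^{-\lambda b\|y\|^2}$ on the upper half-plane, so the first alternative has probability at most $C\eta$. If only the second holds, then $h(z')$ lies in the region $\{y:\ y(2)>0,\ L_0<\|y\|\le L_0+2\|z'\|\}$. Given $h(z)$, this region is unexplored and has area at most $C\eta(L_0+\eta)$. Hence $\P(\mathcal A)\le C\eta$.

We use the notation of Section \ref{sec:two}. Outside $\mathcal A$, the two paths go straight to the same ancestor and $\sup_tG_t\le1$. We claim that, up to a negligible term,
\begin{equation}\label{eq:lowX}
\P\Big(\sup_{\eta\le t\le T}G_t>R\Big)\le\frac{12\ell^2}{R}\,\P(\mathcal A)\le\frac{C\ell^{-3}}R .
\end{equation}
This is clear if $R\le12\ell^2$, so assume the contrary. The event $\mathcal A$ agrees w.o.p.\ with an event $\mathcal A'\in\FF_{2\ell}$. W.o.p.\ $G_t\le\ell^2$ for $t\le2\ell$, and so $M_{2\ell}\le6\ell^2$ by Lemma \ref{lem:mart}. By the same lemma, $\sup_tG_t>R$ implies w.o.p.\ that $\max_{2\ell\le m\le T}M_m\ge R/2$. Doob's inequality, conditionally on $\FF_{2\ell}$ and on the event $\mathcal A'\cap\{M_{2\ell}\le6\ell^2\}$, gives \eqref{eq:lowX}.

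In any coupling, if the event in \eqref{eq:lowW} occurs and the one in \eqref{eq:lowX} does not, then $e_T(z)>R$ or $e_T(z')>R$. So the probabilities of these last two events add up to at least $c\ell^{-5/2}/R$. For large $T$ this exceeds $2/(R(\log T)^6)$.
\end{proof}

\section{Rate of convergence to the Brownian web}\label{sec:BW}

To control all paths at once, we show that each of them quickly merges with a path started from a lattice. This requires exact coalescence, which we first deduce from Theorem \ref{th:main}.

\subsection{Coalescence of two paths}

Let $p(x,t)$ be the probability that $X^{(0,0)}$ and $X^{(x,0)}$ differ at time $t$.

\begin{lemma}\label{lem:coal}
For $x>0$ and $t\ge1$, we have $p(x,t)\le C\lceil x\rceil\,t^{-1/7}$. In particular, the DSF is a.s.\ a tree.
\end{lemma}

\begin{proof}
Put $k:=\lfloor T^{1/3}\rfloor$ and $w:=T^{1/6}$. The paths $W^{(0,0)}$ and $W^{(k,0)}$ differ at time $T$ with probability at most $k/\sqrt T$. By Theorem \ref{th:main}, we have $X^{(k,0)}_T-X^{(0,0)}_T\le w$ outside an event of probability at most $\ell^CT^{-1/6}$.

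Suppose that this holds and that the paths from $(0,0),(1,0),\dots,(k,0)$ are regular. Then they all have a vertex in one rectangle $I\times(T,T+\ell]$, with $I\subset[-2T,2T]$ and $|I|=2w$. W.o.p.\ every such rectangle contains at most $Cw\ell$ Poisson points. So at most $Cw\ell$ pairs of consecutive paths still differ at time $2T$. Taking expectations,
\[
k\,p(1,2T)\le Cw\ell+k\,\ell^CT^{-1/6}.
\]
Thus $p(1,t)\le Ct^{-1/7}$, and $p(x,t)\le\lceil x\rceil p(1,t)$ by Lemma \ref{lem:flow}. Any two DSF paths eventually lie between two paths started from integer points of one level, so they coalesce.
\end{proof}

\begin{lemma}\label{lem:try}
For all large integers $r$, with probability at least $c$, the paths from $(0,0)$ and $(3r,0)$ have a common vertex that is known at level $4r^2$ for both.
\end{lemma}

\begin{proof}
Take $T=r^2$ and $w=r^{1/10}$. The corresponding Brownian paths merge by time $T$ with a probability $c_0>0$ that does not depend on $r$. By Theorem \ref{th:main} and \eqref{eq:known}, with probability at least $c_0-o(1)$ both DSF paths are within $w$ of $A:=A_T^{(0,0)}$ at time $T$. Since $A$ is $\FF_T$-measurable, the paths from $(A-w,T)$ and $(A+w,T)$ differ at time $2T$ with probability $p(2w,T)=o(1)$. So our two paths merge by time $2T$ with probability at least $c_0-o(1)$. If they are regular, their next vertex is known at level $4T$.
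\end{proof}

\subsection{Approximation by lattice paths}

Set $T:=n^4$. By a \textit{web} we mean either $\WW$ or the family $\{X^z:z\in\R^2\}$.

\begin{proposition}\label{prop:net}
W.o.p., every path $\pi$ of either web that starts from a point $(x,s)\in[-2n^3,2n^3]^2$ has the following properties.
\begin{itemize}
\item[(i)] $|\pi(t)-x|\le6\ell(1+\sqrt{t-s})$ for $s\le t\le T$.
\item[(ii)] For every power of two $r\in[\sqrt n,n]$, there is $y\in\LL_r$ with $s\le y(2)\le s+6\ell r^2$ and $|y(1)-x|\le\ell^2r$ such that the path of the same web from $y$ coincides with $\pi$ after time $s+6\ell r^2$.
\end{itemize}
\end{proposition}

\begin{proof}
W.o.p.\ the paths from all the integer points of $[-T,T]^2$ are regular. The path $\pi$ is then trapped between those from $(\lfloor x\rfloor-3\ell,\lfloor s\rfloor)$ and $(\lceil x\rceil+3\ell,\lfloor s\rfloor)$. This gives (i).

For (ii), first consider $X^z$ with $z$ deterministic. Let $m_0$ be the first multiple of $r^2$ after $z(2)$, and put $m_k:=m_0+4kr^2$. For $0\le k<\ell$, take the point $y_k\in\LL_r$ at level $m_k$ such that $A^z_{m_k}-y_k(1)\in[r,2r)$. Consider the event of Lemma \ref{lem:try} for the paths from $y_k$ and $y_k+(3r,0)$. It belongs to $\FF_{m_{k+1}}$, and it has probability at least $c$ given $\FF_{m_k}$. So w.o.p.\ it occurs for some $k$. A regular $X^z$ passes between these two starting points by \eqref{eq:known}. It therefore merges with $X^{y_k}$ before time $z(2)+5\ell r^2$. The same argument applies to $W^z$, with $W^z_{m_k}$ in place of $A^z_{m_k}$.

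It remains to pass to all paths. For the DSF, Mecke's formula shows that w.o.p.\ the above conclusion holds for all Poisson points $z\in[-3n^3,3n^3]^2$. Also, w.o.p.\ $h(x,s)$ is within Euclidean distance $\ell$ of $(x,s)$ for all $(x,s)$ in our box, since all the squares of a grid of mesh $c\ell$ in $[-T,T]^2$ are occupied.

For the BW, put $m:=\lceil s\rceil$. At time $m+1$, the path $\pi$ is at a point of the process in (W3), and from there it follows the a.s.\ unique path started at that point. By (i), only points of $[-T,T]$ matter. Their expected number, summed over $m$, is polynomial in $T$, and they are independent of the future. A union bound applies.

In both cases the bound on $|y(1)-x|$ follows from (i).
\end{proof}

\subsection{Proof of Theorem \ref{th:BW}}

Take the coupling of Theorem \ref{th:main} with $T=n^4$, and rescale both webs diffusively. The rescaled BW is again a standard BW. All coordinates below are rescaled, and we work on the event of Proposition \ref{prop:net}. Fix $\eps\in[n^{-1/4},\ell^{-10}]$, and put
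\[
S:=\eps^{-1},\qquad S':=\ell^2\eps^{-1/2},\qquad Q:=[-S',S']\times[-S,S].
\]

\textbf{Step 1: every path is within $C\eps$ of a path of the same web born in $Q$.} Times $|t|\ge S$ contribute at most $2\eps$ to $d_\Pi$. So a path born after time $S$ can be replaced with one born at $(0,S)$, and a path born before $-S$ with its part after $-S$.

Now suppose that the path starts at $(x,s)$ with $|s|\le S$ and $x>S'$. It stays to the right of a path born at $(S',s)$. By Proposition \ref{prop:net}(i), both remain beyond $S'/2$ until time $S$, and there $\tanh$ is within $\eps$ of $1$. So we can replace the first path with the second. The case $x<-S'$ is symmetric.

\textbf{Step 2: a deterministic net.} Let $\pi$ start from $(x,s)\in Q$. Choose the largest $r$ such that $nr$ is a power of two and
\[
r\le\eps\sqrt{1+|s|}\quad\text{if }|x|\le\ell,\qquad\qquad r\le\sqrt\eps\quad\text{if }|x|>\ell .
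\]
Then $\eps/2<r\le\sqrt{2\eps}$. Let $y\in\LL_r$ be given by Proposition \ref{prop:net}(ii), and let $\pi'$ be the path of the same web from $y$.

The two starting times differ by at most $6\ell r^2\le12\ell\eps\le1$. The paths coincide after time $s+6\ell r^2$. Until then both stay within $2\ell^2r\le1$ of $x$. If $|x|\le\ell$, these times contribute at most $C\ell^2r/(1+|s|)\le C\ell^2\eps$ to $d_\Pi$. If $|x|>\ell$, they contribute at most $Ce^{-2\ell}\le\eps$. Hence $d_\Pi(\pi,\pi')\le C\ell^2\eps$.

The points $y$ that can arise belong to a deterministic set $\mathcal Y$, which we now count. In the first case, $|y(1)|\le\ell+1$ and $|y(2)|\le4r^2/\eps^2$. This gives at most $C\ell/(r\eps^2)$ points for each $r$, and $C\ell\eps^{-3}$ in total. In the second case there are at most $CSS'\eps^{-3/2}$ points. Thus
\[
\#\mathcal Y\le C\ell^2\eps^{-3}.
\]

\textbf{Step 3: conclusion.} Apply Theorem \ref{th:main} with $R=n\eps$ to each point of $\mathcal Y$. Outside an event of probability at most $\ell^C/(n\eps^4)$, the two paths from each $y\in\mathcal Y$ are then within $C\eps$ in $d_\Pi$. Removing the first edge of the DSF path from $y$ produces a path of $\XX_n$, and w.o.p.\ this moves it by at most $C\ell/n$. Combining this with Steps 1 and 2, in both directions, we obtain
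\[
\P\big(d_\HH(\overline\XX_n,\WW)>C\ell^2\eps\big)\le\frac{\ell^C}{n\eps^4},\qquad n^{-1/4}\le\eps\le\ell^{-10}.
\]
For smaller $\eps$ the right-hand side exceeds $1$. Larger $\eps$ are covered by increasing $C$, since $d_\HH\le2$. The coupling does not depend on $\eps$, so this is the tail bound of Theorem \ref{th:BW}. Integrating it bounds the expectation. \qed

\end{document}
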